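# $Z'$ Diagnostics below the Detector Resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the gauge couplings of a $Z'$ can be determined at hadron colliders when its width is far below the mass resolution. Interference with the Drell–Yan continuum gives the observed peak a phase that does not decrease with the gauge coupling. Forward–backward differences of this phase are independent of the response of a charge-symmetric detector. We prove that the phases, together with the known on-peak probes, fix the total width uniquely. They also fix all signed products of quark and lepton couplings, apart from two explicit sign ambiguities. The fourth normalized coupling is then confined to an optimal interval, and to its end points if there are no exotic decays. The statistical errors are obtained in closed form. For typical models at 1.5 TeV, the method needs an estimated 6–15 times less luminosity than the established off-peak analysis, even if that analysis had no systematic errors.

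## 1. Introduction

If a heavy neutral gauge boson $Z'$ is discovered, its couplings will be the main clue to the underlying gauge structure. Cvetič, del Aguila and Langacker [1] showed that three of its four normalized couplings could be measured at the LHC for a mass $M\simeq1$ TeV. The fourth, $\gamma_L^q$, required hadronic decays, and the signs were considered hard to determine.

Petriello and Quackenbush [2] later treated the on-peak observables at next-to-leading order. Li, Petriello and Quackenbush [3], the work closest to ours, added wide bins below the peak. A numerical fit to these bins gives the signs, and gives the width $\Gamma$ to a few GeV without using the resonance shape. Dilepton data are invariant when the quark couplings are scaled up and the lepton couplings down. This degeneracy can be attacked with Møller scattering [3], heavy-quark decays [4], or the total and invisible widths [5].

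Those studies assume couplings of electroweak strength, for which the $E_6$ bosons $Z_\psi$ and $Z_\chi$ are now excluded below 4.5 and 4.8 TeV [6]. A 1.5 TeV boson with a dilepton cross section of 0.1 fb, of the order of the present limit, has a width of 30–50 MeV in the usual models. The resolution is about 15 GeV. The off-peak bins of Ref. [3] then change by less than 0.2%, while their normalization was assigned a 5% error. This leaves three questions:

*(i)* Can the width and the signs be measured for such a boson without relying on the continuum normalization or on the detailed peak shape?

*(ii)* Is the answer unique, and what does it imply for $\gamma_L^q$?

*(iii)* What is the best attainable precision?

In Section 2 we introduce a probe that answers *(i)*. In Section 3 we answer *(ii)* and *(iii)*. Section 4 compares with $e^+e^-$ colliders, and Section 5 contains the conclusions.

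## 2. Probes for a narrow $Z'$ at hadron colliders

As in Ref. [1], we assume family universality, no $Z$–$Z'$ mixing, and $Z'$ charges that commute with $SU(2)_L$. Let $Q,U,D,L,R$ be the couplings to $q_L,u_R,d_R,\ell_L,\ell_R$, including the gauge coupling. The normalized couplings are

$$
\gamma_L^\ell=\frac{L^2}{L^2+R^2},\qquad \gamma_L^q=\frac{Q^2}{L^2+R^2},\qquad \tilde U=\frac{U^2}{Q^2},\qquad \tilde D=\frac{D^2}{Q^2}. \tag{1}
$$

The available probes fall into three groups:

(I) *On-peak rates:* angular and rapidity distributions, rare decays and associated production [1,2]. These give $\gamma_L^\ell$, $\tilde U$ and $\tilde D$.

(II) *Off-peak rates* [3], which are linear in the products of couplings.

(III) *The phase of the smeared peak*, which we develop here.

That interference distorts a peak is well known. Its effect on $Z'$ searches is studied in Ref. [7]. The resulting mass shift is used to bound the Higgs width, also by comparing subsamples [8], and this idea motivates (III). Smeared interference shapes and Fourier methods appear in Ref. [9].

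**The line shape.** Divide the dilepton events into bins $b$ of rapidity $y$ and decay angle $\theta$. Define $x$ and $\epsilon$ by

$$
M^2-iM\Gamma=\bar M^2e^{-2i\epsilon},\qquad x=\ln(m_{\ell\ell}/\bar M),
$$

so that $\epsilon\simeq\Gamma/2M$. At lowest electroweak order the spectrum in a bin is

$$
n_b(x)=\sum_{k=1}^4w_{bk}(x)\,|\alpha_k+X_kf(x)|^2,\qquad f=\frac{s}{s-M^2+iM\Gamma}=\frac1{1-e^{-2(x+i\epsilon)}}. \tag{2}
$$

Here $k=1,2$ label up-type quarks with equal and opposite quark and lepton chiralities, and $k=3,4$ label down-type quarks in the same way. The smooth weights $w_{bk}$ contain the luminosity, parton distributions, cuts and QCD corrections. We neglect the flavor-singlet QCD terms, which start at order $\alpha_s^2$, and terms of order $M_Z^2/M^2$.

Each class contains two helicity amplitudes. With $\kappa=g_Y^2/12$ and $h=3\cot^2\theta_W\simeq10$,

$$
\begin{aligned}
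\alpha_1&=-\kappa(h+1,\,8), & X_1&=(QL,\,UR),\\
\alpha_2&=-\kappa(2,\,4), & X_2&=(QR,\,UL),\\
\alpha_3&=\kappa(h-1,\,4), & X_3&=(QL,\,DR),\\
\alpha_4&=\kappa(-2,\,2), & X_4&=(QR,\,DL).
\end{aligned} \tag{3}
$$

We write $A_k=|\alpha_k|^2$, $I_k=\alpha_k\cdot X_k$ and $P_k=|X_k|^2$. A bar denotes the weighted sum in a bin, for example $\bar I_b=\sum_kw_{bk}(0)I_k$.

Let $H$ be the Hilbert transform,

$$
Hg(x)=\frac1\pi\,{\rm P}\!\!\int \frac{g(x')\,dx'}{x-x'}.
$$

On square-integrable functions it preserves the norm, is antisymmetric, obeys $H^2=-1$, and commutes with convolution [10]. For the Lorentzian $\mathcal L=\epsilon/[\pi(x^2+\epsilon^2)]$ one has $H\mathcal L=x/[\pi(x^2+\epsilon^2)]$.

The function $f-1/[2(x+i\epsilon)]$ is smooth, with an imaginary part of order $\epsilon$. Also $|f|^2=-e^{2x}\,{\rm Im}f/\sin2\epsilon$. Up to smooth terms, therefore,

$$
2\,{\rm Re}f=\pi H\mathcal L,\qquad |f|^2=\frac{\pi e^{2x}\mathcal L}{2\sin 2\epsilon}.
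$$

Now expand the smooth factors about $x=0$, using $x\mathcal L=\epsilon H\mathcal L$ and $xH\mathcal L=1/\pi-\epsilon\mathcal L$. Each power of $x$ gives either a smooth term or an extra factor of $\epsilon$.

Finally, convolve with the distribution $K$ of the measurement error in $x$. We take $K$ to be independent of $x$ near the peak. It is otherwise arbitrary, and may include an energy-scale error and a final-state radiation tail. With $V=K*\mathcal L$, the observed spectrum is

$$
n_b=C_b+S_b\,(V+t_b\,HV), \tag{4}
$$

$$
S_b=\frac{\pi M\bar P_b}{2\Gamma},\qquad t_b\equiv\tan\phi_b=\frac{2\Gamma}{M}\,\frac{\bar I_b}{\bar P_b}. \tag{5}
$$

The continuum $C_b$ is smooth. The corrections are of order $\epsilon$, which is about $10^{-5}$ in the example above.

For fixed charges and branching ratios, $\Gamma$ and $\bar I_b$ scale as the square of the gauge coupling, and $\bar P_b$ as its fourth power. The phases $\phi_b$ are thus independent of the gauge coupling, however small the width becomes.

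**Elimination of the detector response.** Let $F$ be any square-integrable superposition of $e^{ipx}$ with $p>0$, and form

$$
m_b=\sum_{\rm events}F(x_i)-\int FC_b\,dx.
$$

Since $HF=-iF$, we have $\int F\,HV=-\int V\,HF=i\int FV$. Equation (4) then gives the expectation value

$$
\langle m_b\rangle=S_b(1+it_b)\int FV\,dx. \tag{6}
$$

For two bins with the same response, and any $F$ with $\int FV\neq0$,

$$
\arg\frac{\langle m_b\rangle}{\langle m_{b'}\rangle}=\phi_b-\phi_{b'}. \tag{7}
$$

The response, the mass calibration and the choice of $F$ all cancel. The continuum need not be predicted in normalization either. For example, $F=(1-ix/\lambda)^{-n}$, with $\lambda$ of the order of the resolution, integrates to zero against every polynomial of degree at most $n-2$.

Pairs of bins with the same response are always available. Exchanging $\ell^+$ and $\ell^-$ turns a forward event into a backward one with the same momenta. In a charge-symmetric detector, the forward and backward samples at given $|y|$ and $|\cos\theta|$ therefore share the same $K$.

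For a given set of charges, such differences suffice to measure $\Gamma$ through Eq. (5), provided $\bar I_b/\bar P_b$ differs between the two bins. The individual phases can be measured if $K$ is known up to a few parameters, such as its position and width.

## 3. Determination of the width and gauge couplings

**Uniqueness.** Suppose that $w_{bk}(0)$ has rank four, as it does for the bins of Ref. [2]. Then $S_b$ and $S_bt_b=\pi\bar I_b$ determine the eight numbers $P_k/\Gamma$ and $I_k$.

We also take the ratios $L^2:R^2$ and $Q^2:D^2$ as known from the probes (I). When $U^2\ne D^2$ and $L^2\neq R^2$ they already follow from the peak, because

$$
P_1-P_3=(U^2-D^2)R^2,\qquad P_2-P_4=(U^2-D^2)L^2,
$$

$$
P_3\pm P_4=(Q^2\pm D^2)(L^2\pm R^2).
$$

*For every $Z'$ with a nonzero dilepton signal, these data determine $\Gamma$ uniquely. They also determine all six products in Eq. (3), with their signs, except in two cases:*

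*(a) If $I_2=I_4=0$, the signs of $U,D,R$ may be reversed together.*

*(b) If $I_1=I_3=0$, the signs of $Q,R$ may be reversed together.*

To prove this, write the $I_k$ in units of $\kappa$:

$$
\begin{aligned}
I_1&=-(h+1)QL-8UR, & I_2&=-2QR-4UL,\\
I_3&=(h-1)QL+4DR, & I_4&=-2QR+2DL.
\end{aligned} \tag{8}
$$

Define $\mu=(h-1)L^2+4R^2$, which is positive, and $\nu=4R^2-(h+1)L^2$. Equation (8) implies

$$
\mu Q=LI_3-2RI_4,\qquad 2\mu D=2RI_3+(h-1)LI_4,\qquad \nu Q=LI_1-2RI_2. \tag{9}
$$

For given $(L,R)$, the first two relations fix $Q$ and $D$. Then $I_1$ or $I_2$ fixes $U$.

Consider a second solution, denoted by primes. Rescaling quarks against leptons, by a factor of either sign, does not change the products. We may therefore take $L'=L$ and $R'=\pm R$, with the upper sign if $LR=0$. For the upper sign the two solutions coincide.

For the lower sign, Eq. (9) gives

$$
QD'+Q'D=\frac{I_3I_4}{\mu},\qquad QD'-Q'D=-\frac{2LR}{\mu^2}\left[I_3^2+(h-1)I_4^2\right]. \tag{10}
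$$

Equality of the ratios $Q^2:D^2$ requires the product of these two expressions to vanish. Since $LR\neq0$ and $h>1$, this forces $I_3I_4=0$.

- If $I_4=0$, Eq. (9) gives $Q'=Q$ and $D'=-D$. Its last relation, applied to both solutions, gives $I_2=0$. The equation for $I_1$ gives $U'=-U$. This is case (a).
- If $I_3=0$, the same steps give $Q'=-Q$, $D'=D$ and $I_1=0$. The equation for $I_2$ gives $U'=U$. This is case (b).

Conversely, Eq. (8) shows that both sign changes preserve the data under the stated conditions. Neither changes any $P_k$. Hence $\Gamma=\sum_kP_k\big/\sum_k(P_k/\Gamma)$ is unique in every case, which completes the proof.

Equations (8) and (9) also show that $I_1=\dots=I_4=0$ implies $Q=U=D=0$. No choice of charges can make all the phases vanish.

**The fourth coupling.** At lowest order, with fermion masses neglected, the widths into quarks and into leptons (including neutrinos) are

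$$
\Gamma_q=\frac{3M}{8\pi}(2Q^2+U^2+D^2),\qquad \Gamma_\ell=\frac{M}{8\pi}(2L^2+R^2).
$$

The quantity $\Gamma_{\min}=2\sqrt{\Gamma_q\Gamma_\ell}$ depends only on the measured products. The ratio of the two widths is

$$
\frac{\Gamma_q}{\Gamma_\ell}=\frac{\gamma_L^q}{\gamma_0}\equiv e^{2\xi},\qquad \gamma_0=\frac{1+\gamma_L^\ell}{3(2+\tilde U+\tilde D)},
$$

where we take $Q\ne0$ so that Eq. (1) is defined. Since $\Gamma\ge\Gamma_q+\Gamma_\ell=\Gamma_{\min}\cosh\xi$,

$$
\left|\ln\frac{\gamma_L^q}{\gamma_0}\right|\le2\,{\rm arccosh}\frac{\Gamma}{\Gamma_{\min}}. \tag{11}
$$

Equality holds exactly when there are no other decay modes. In that case $\gamma_L^q$ is determined up to the exchange $\Gamma_q\leftrightarrow\Gamma_\ell$.

The interval cannot be improved with these data. Any point in it is reached by rescaling quarks against leptons and assigning the remaining width to a hidden sector, and this leaves Eq. (2) unchanged.

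Using the width in this way follows Ref. [5]. Here it does not have to be resolved, since by Eq. (5) the phases measure $\Gamma/\Gamma_{\min}$ directly.

**Statistical errors.** Write the resonant term in Eq. (4) as $a_be^{\phi_bH}V$, where $e^{\phi H}=\cos\phi+H\sin\phi$ and $a_b=S_b/\cos\phi_b$. First take the continuum to be known, locally constant and large compared with the signal. Define

$$
z_b^2=\frac{a_b^2\|V\|^2}{C_b},\qquad z^2=\sum_bz_b^2,\qquad \|V\|^2=\int V^2dx.
$$

Thus $z$ is the significance of the peak. Below, $\langle\cdot\rangle$ denotes an average over bins with weights $z_b^2/z^2$.

Let the amplitudes $a_b$ be free, and let the common shape vary by any $\delta V$ in a specified linear space. Because $e^{\phi H}$ preserves the norm, the Fisher information is

$$
\Delta\chi^2=\sum_b\int\frac{(\delta n_b)^2}{C_b}\,dx=\sum_b\frac{z_b^2}{\|V\|^2}\left\|\frac{\delta a_b}{a_b}V+\delta\phi_b\,HV+\delta V\right\|^2.
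$$

The amplitudes absorb the part of $\delta V$ along $V$, and $HV$ is orthogonal to $V$. After minimizing over $\delta a_b$, the remainder is

$$
z^2\left[\langle\delta\phi^2\rangle-\langle\delta\phi\rangle^2+\frac{\|\langle\delta\phi\rangle HV+\delta V_\perp\|^2}{\|V\|^2}\right].
$$

Minimizing over $\delta V_\perp$ gives

$$
\Delta\chi^2=z^2\left[\langle\delta\phi^2\rangle-\rho^2\langle\delta\phi\rangle^2\right]. \tag{12}
$$

Here $\rho^2$ is the fraction of $\|HV\|^2$ that lies in the space of allowed $\delta V_\perp$. There are three cases of interest:

- *Known shape and position.* Then $\rho=0$, and $\delta\phi_b=1/z_b$ for any response and any width.
- *Free mass or energy scale.* Then $\delta V\propto V'$, and Parseval's theorem gives $\rho^2=[|p|]^2/[p^2]$. The brackets denote averages with the weight $|\hat V(p)|^2$. For a Gaussian, $\rho^2=2/\pi$. A free Gaussian width costs nothing more, because its variation is even and $HV$ is odd.
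- *Unknown response.* At worst $\rho=1$, and only the differences (7) contribute.

At fixed yields and charge ratios, $t_b$ and $\Gamma/\Gamma_{\min}$ are both proportional to $\sqrt\Gamma$. For small phases, Eq. (12) therefore gives

$$
\frac{\delta\Gamma}{\Gamma}=\frac{2}{z\,t_{\rm eff}},\qquad \frac{\delta\gamma_L^q}{\gamma_L^q}=\frac{2}{z\,t_{\rm eff}\,|\tanh\xi|},\qquad t_{\rm eff}^2=\langle t^2\rangle-\rho^2\langle t\rangle^2. \tag{13}
$$

The second formula assumes that there are no exotic decays. These are the asymptotic Cramér–Rao errors for the information in the phases. At fixed $z$ they do not grow as $\Gamma\to0$.

The two idealizations made above can be relaxed. Let $\Delta$ be the Gaussian resolution in $x$, so that $\|V\|^2=1/(2\sqrt\pi\Delta)$.

*Finite signal.* Choose $F=V+iHV$ in Eq. (6). The variance of ${\rm Im}\,m_b$ is $\int(HV)^2n_b$. Analyticity in the upper half plane gives $\int F^3=0$, and hence $\int V(HV)^2=\frac13\int V^3$. The term $\int(HV)^3$ vanishes by symmetry. For small phases and any signal strength, this estimator therefore has

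$$
\delta\phi_b^2=\frac1{z_b^2}\left(1+\frac{2}{3\sqrt3}\frac{S_b}{B_b}\right),\qquad B_b=2\sqrt\pi\,\Delta\,C_b. \tag{14}
$$

*Fitted continuum.* Suppose its level and slope are fitted in a window $|x|<x_w$, with $x_w\gg\Delta$. Outside the core, $HV\simeq1/\pi x$. The cut removes $2/(\pi^2x_w)$ from $\|HV\|^2$, and the projection on the slope removes $6/(\pi^2x_w)$. The fractional loss of $\|HV\|^2$ is $2.9\,\Delta/x_w$.

**Typical models.** Reference [2], Eq. (19), gives next-to-leading-order weights for $M=1.5$ TeV at the 14 TeV LHC. The bins are forward and backward events with $|y|<0.8$, followed by the same with $|y|>0.8$. Taking sums and differences of its columns gives

$$
W_{bk}=\begin{pmatrix}7385&3891&5003&3347\\3892&7384&3348&5002\\5711&1509&2303&735\\1509&5711&735&2303\end{pmatrix}{\rm fb}. \tag{15}
$$

Per unit luminosity, $w_{bk}(0)=W_{bk}/(12\pi^2\times0.895)$. The last factor undoes the $\pm3\Gamma$ window of that reference. We use $h=10$, $\kappa=0.01064$, $\Delta=0.01$ and $C_b=\bar A_b$.

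Table I follows by substitution in Eqs. (5) and (13). None of the four models is in the exceptional cases (a) or (b).

| | $\chi$ | $\psi$ | $\eta$ | $LR$ |
|---|---|---|---|---|
| $Q,U,D,L,R$ (relative) | −1, 1, −3, 3, 1 | 1, −1, −1, 1, −1 | 2, −2, 1, −1, −2 | −1, 6, −8, 3, −4 |
| $I_k/\kappa$ | 25, −10, −39, −16 | −19, 6, 13, 0 | −10, 0, −26, 6 | 225, −80, 101, −56 |
| $100\,t_b$ | −1.00, −1.49, 0.70, −1.44 | −1.68, 0.45, −4.30, 0.94 | −2.17, −1.08, −2.45, −0.41 | 3.75, 0.88, 5.85, −1.00 |
| $z_b^2/z^2$ | .20, .48, .04, .27 | .24, .39, .10, .27 | .22, .38, .10, .31 | .31, .38, .13, .19 |
| $100\,t_{\rm eff}$, mass free | 0.90 | 1.65 | 1.06 | 2.55 |
| $100\,t_{\rm eff}$, response unknown | 0.44 | 1.63 | 0.68 | 2.22 |
| $\gamma_L^q$ (second solution) | 0.1 (0.028) | 0.5 (0.031) | 0.8 (0.019) | 0.04 (0.0005) |
| $z\,\delta\gamma_L^q/\gamma_L^q$ | 720 | 200 | 260 | 98 |
| Luminosity gain, Eq. (16) | 6.5 | 15 | 8.0 | 11 |
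| $\Gamma$ at 0.1 fb (MeV) | 32 | 30 | 32 | 52 |
| Error ratio, Eq. (17) | 10 | 19 | 12 | 17 |

**Table I.** Phases and statistical sensitivities for decays into ordinary fermions only. The charge ratios are taken as known. "Response unknown" applies Eq. (12) with $\rho=1$ separately to each forward–backward pair. The other sensitivities use $\rho^2=2/\pi$. If ordinary decays have a total branching ratio $B_0$, the $t_b$ are larger by $1/B_0$.

We compare first with the off-peak method [3], which uses $0.8<m_{\ell\ell}<1.4$ TeV. We grant it arbitrarily fine mass bins and no systematic errors, and approximate all weights by $w_{bk}\propto e^{-4x}$. Away from the peak, $2\,{\rm Re}f=1+\coth x$. With $u=-x$, the off-peak $\Delta\chi^2$ for the interference term is

$$
\sum_b\frac{\bar I_b^2}{\bar A_b}\int_{0.069}^{0.629}(1+\coth u)^2\,du=18.4\sum_b\frac{\bar I_b^2}{\bar A_b}.
$$

For the phases, $z^2\langle t^2\rangle=\pi^2\|V\|^2\sum_b\bar I_b^2/\bar A_b$, and $\pi^2\|V\|^2=278$. The luminosity needed for a given precision is therefore reduced by the factor

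$$
15.1\;t_{\rm eff}^2/\langle t^2\rangle. \tag{16}
$$

We compare next with a direct Breit–Wigner fit, granting it a perfectly known response. Since $\hat V=\hat Ke^{-\epsilon|p|}$, the minimization that led to Eq. (12) now gives

$$
\Delta\chi^2=z^2\,\delta\epsilon^2\left([p^2]-[|p|]^2\right)=z^2\,\delta\epsilon^2\,\frac{1/2-1/\pi}{\Delta^2}.
$$

The ratio of the asymptotic errors is

$$
\frac{\delta\Gamma_{\rm direct}}{\delta\Gamma_{\rm phase}}=2.35\,t_{\rm eff}\,\frac{M\Delta}{\Gamma}. \tag{17}
$$

It grows without bound as the gauge coupling decreases.

The required samples are nevertheless large. A $3\sigma$ observation of the phases needs $z=3/t_{\rm eff}\simeq120$–$330$, and a precise value of $\gamma_L^q$ needs more. A 0.1 fb signal with 3 ab$^{-1}$ of dielectrons gives only $z\simeq13$–$14$. At the LHC the phases would thus be seen only if exotic modes made up about 90% or more of the width. A sample 300 times larger, roughly what one expects at a 100 TeV collider, gives $z\simeq230$. The weights would have to be recomputed for that machine.

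We have not simulated a detector or included parton-distribution errors in the weights. Electroweak corrections are omitted, apart from radiation described by $K$. A charge-dependent energy bias would imitate the difference (7) and must be kept below $t_{\rm eff}\Delta\sim10^{-4}$.

## 4. Comparison with $e^+e^-$ colliders

Below the resonance, an $e^+e^-$ collider measures combinations such as $L^2/(M^2-s)$. These break the scaling degeneracy and would select a point in the interval (11).

However, the effect decreases as the square of the gauge coupling. For the $\chi$ model at 0.1 fb, $L^2\simeq9\times10^{-5}$. At $\sqrt s=500$ GeV the left-handed $e^+e^-\to\mu^+\mu^-$ amplitude changes by the fraction

$$
\frac{L^2\,s}{(M^2-s)\,\kappa\,(h+3)}\simeq8\times10^{-5}.
$$

Such a shift must be distinguished from the normalization of the standard model amplitude. The phases $t_b$ remain at the percent level and appear as a localized change of shape. A lepton collider able to run at $\sqrt s=M$ would provide the complementary measurement of the leptonic width.

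## 5. Conclusions

The diagnostic program for a $Z'$ extends to widths arbitrarily far below the detector resolution. Given the on-peak probes, the phases of the dilepton peak determine the width for every family-universal $Z'$ in the class considered. They determine all signed coupling products outside two explicit exceptional cases. Forward–backward phase differences do not require a model of the mass response.

The fourth normalized coupling is fixed up to a twofold ambiguity when there are no exotic decays. Otherwise it lies in the optimal interval (11), so unknown exotic decays still leave a continuous freedom. For weakly coupled bosons the statistical precision exceeds that of both the off-peak method and a direct width fit. For the usual models, exploiting it will require a hadron collider beyond the LHC.
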